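\documentclass[aps,reprint,nofootinbib,onecolumn,notitlepage]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\vv}[1]{\boldsymbol{#1}}
\newcommand{\GeV}{\,\text{GeV}}
\newcommand{\MeV}{\,\text{MeV}}

\begin{document}

\title{Residue Factorization and Stronger Unitarity Bounds for
$\boldsymbol{\bar{B}_{(s)}\to D^{(*)}_{(s)}}$ Form Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We strengthen the unitarity bounds on the $\bar{B}_q^{(*)}\to D_q^{(*)}$ form factors for $q=u,d,s$,
without assuming $SU(3)_F$ symmetry. Existing analyses treat the residues at the subthreshold $B_c$
poles as independent. However, the residues of the tensor and (axial-)vector form factors are
proportional, with a ratio that depends neither on the meson spins nor on the spectator quark.
We derive the necessary and sufficient condition that this property and unitarity impose on a
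truncated $z$ expansion. It is strictly stronger than the known bounds, even if the ratios are left free.
For $J^P=1^+$, where the poles form two nearly degenerate doublets, we prove that two of the four
Blaschke factors can be dropped up to an explicit remainder. This result needs no information on
the tensor form factors. The remainder depends on one angle per doublet, formed by the decay constants,
which we estimate at leading order in the nonrelativistic expansion for arbitrary mixing.
With this estimate, the allowed range of the second-order coefficients of $A_1$ and $A_{12}$ shrinks by a
factor $2.9$ for $\bar{B}\to D^*$ and $4.2$ for $\bar{B}_s\to D_s^*$. Within the Heavy-Quark Expansion the
$1^+$ bound, so far almost unsaturated, becomes comparable in strength to the scalar bound.
\end{abstract}

\maketitle

\section{Introduction}

The $\bar{B}_q\to D_q^{(*)}$ form factors are the main theory input to exclusive determinations of
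$|V_{cb}|$ and to the Standard Model (SM) predictions for the ratios $R(D_q^{(*)})$. Lattice QCD and sum rules
provide them at a small number of kinematic points. Their interpolation and extrapolation is controlled by
unitarity bounds \cite{BGL,CLN,BGS}, and in present fits the higher expansion coefficients are
limited by these bounds rather than by the data \cite{BJ}.
Bordone, Gubernari, Jung and van Dyk \cite{BGJvD19} imposed the bounds on all
$\bar{B}_q^{(*)}\to D_q^{(*)}$ transitions at once within the Heavy-Quark Expansion (HQE), and thereby removed the
customary assumption on $SU(3)_F$ breaking. They found median saturations of $62\%$ and $65\%$ for
$J^P=0^+$ and $0^-$, but only $8\%$ and $9\%$ for $1^+$ and $1^-$. Their recent update \cite{BGJvD25} adds the bounds for
the tensor currents, and finds that these do not yet constrain the HQE parameters.
Other refinements concern further two-body states \cite{CLL}, one-particle contributions \cite{CGW},
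the susceptibilities \cite{Harrison}, additional weight functions \cite{SV}, and subthreshold cuts
\cite{GG,Gubernari}.

The spin-one bounds are weak mainly because of the many $B_c$ poles below threshold. Each pole is
removed by a Blaschke factor, which is optimal for a single form factor with unknown residues \cite{Caprini}.
For the $1^+$ form factors in $\bar{B}\to D^*$, the usual product of four factors \cite{BGS,FNAL,FLAG} equals $0.067$ at
zero recoil. It therefore weakens the bound by a factor of $15$ at the amplitude level.
The residues are not entirely unknown, however. The (axial-)vector and tensor currents create the same
bound states, and each residue is the product of a decay constant and a strong coupling.
This is a textbook property \cite{Weinberg}, but to our knowledge it has not been used to link the bounds
for the two currents. We do so in three steps:
\begin{itemize}
    \item We derive the complete constraint that unitarity and factorized residues place on the expansion
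    coefficients up to any order. It implies the four spin-one bounds of refs.~\cite{BGJvD19,BGJvD25},
    and is strictly stronger without any new hadronic input.

    \item For $J^P=1^+$ we eliminate the tensor form factors. The result, eq.~\eqref{eq:main}, is a bound on the SM form
    factors alone with two Blaschke factors instead of four. This is our main result.

    \item We evaluate this bound for light and strange spectator quarks, and compare it with a recent fit
    and with the scalar bound in the HQE.
\end{itemize}
All numbers that we obtain are evaluations of closed formulas; we do not carry out a new fit.\\

Section~\ref{sec:notation} fixes the notation and lists our assumptions. The new bounds and their
consequences are given in section~\ref{sec:results}, followed by a summary in section~\ref{sec:summary}.
Appendix~\ref{app:proofs} contains the proofs. Appendices~\ref{app:doublets} and \ref{app:HQL} collect the inputs and
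results for the $B_c$ doublets and for the heavy-quark limit.

\section{Notation and Setup}
\label{sec:notation}

For $J^P=1^-$ we consider the currents
\begin{equation}
    J^\mu = \bar{c}\gamma^\mu b\,, \qquad J_T^\mu = \bar{c}\sigma^{\mu\nu}q_\nu b\,,
\end{equation}
and for $J^P=1^+$ the same currents with an additional $\gamma_5$. Constant phases are chosen such that all
form factors are real below threshold. With $t=q^2$, the spin-one parts $\Pi$ and $\Pi_T$ of the two-point
functions define the susceptibilities \cite{BGL,BGJvD25}
\begin{equation}
    \chi = \frac{1}{\pi}\int_0^\infty dt\,\frac{\operatorname{Im}\Pi(t)}{t^3}\,, \qquad
    \chi_T = \frac{1}{\pi}\int_0^\infty dt\,\frac{\operatorname{Im}\Pi_T(t)}{t^4}\,.
\end{equation}
Both currents are local operators with one Lorentz index and equal parity. The spin-one parts of their matrix
elements can hence be decomposed in the same helicity basis, for instance that of ref.~\cite{BGL}.
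We call the coefficients $F_i$ and $F_i^T$, where $i$ labels the meson pair, including its spectator
quark, and the helicity configuration. They enter the spectral functions with a common weight,
\begin{equation}
    \operatorname{Im}\Pi \geq \sum_i \theta(t-t_+)\,W_i\,|F_i|^2\,, \qquad
    \operatorname{Im}\Pi_T \geq \sum_i \theta(t-t_+)\,W_i\,|F_i^T|^2\,.
\end{equation}
Here $t_\pm=(M_{B_q^{(*)}}\pm M_{D_q^{(*)}})^2$, and we suppress the index $i$ on kinematic quantities.
For example, the two $1^+$ amplitudes in $\bar{B}_q\to D_q^*$ read, in terms of the form factors of ref.~\cite{BGJvD25},
\begin{equation}
\label{eq:example}
\begin{aligned}
    F_\perp &= \sqrt{t_+}\,A_1\,, &
    F_\perp^T &= \sqrt{t_+t_-}\,T_2\,, &
    W_\perp &= \frac{n_q\sqrt{\lambda}}{24\pi t}\,, \\
    F_L &= 2(t_+-t_-)\,A_{12}\,, &
    F_L^T &= \frac{t_+-t_-}{\sqrt{t_+}}\,t\,T_{23}\,, &
    W_L &= \frac{n_q\sqrt{\lambda}}{48\pi t^2}\,,
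\end{aligned}
\end{equation}
with $\lambda=(t-t_+)(t-t_-)$, $n_q=2$ for the isospin doublet and $n_q=1$ for $q=s$.

For each meson pair we define
\begin{equation}
    \kappa(t)=\sqrt{t_+-t}\,, \qquad \kappa_0=\kappa(t_-)\,, \qquad
    \sigma(t)=\sqrt{t_+}+\kappa(t)\,, \qquad z(t)=\frac{\kappa(t)-\kappa_0}{\kappa(t)+\kappa_0}\,.
\end{equation}
The $B_c$ states with masses $M_n<\sqrt{t_+}$ lie at $z_n=z(M_n^2)\in(-1,0)$. Their Blaschke product is
$P(z)=\prod_n (z-z_n)/(1-z_nz)$. Let $\phi_i$ be the outer function with
$|\phi_i|^2=W_i\,|dt/dz|/(\chi t^3)$ on the unit circle. Since $\sigma$ is outer and $|\sigma|^2=t$ on the cut, the
Boyd-Grinstein-Lebed (BGL) series for the two currents are
\begin{equation}
\label{eq:G}
    G_i = P\phi_i F_i = \sum_{k=0}^\infty a_{i,k}\,z^k\,, \qquad
    G_i^T = \sqrt{\frac{\chi}{\chi_T}}\,\frac{P\phi_i F_i^T}{\sigma} = \sum_{k=0}^\infty a^T_{i,k}\,z^k\,.
\end{equation}
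We combine them into $\vv{G}_i=(G_i,G_i^T)$ and $\vv{a}_{i,k}=(a_{i,k},a_{i,k}^T)$, and write
$\|G_i\|^2=\sum_k a_{i,k}^2$. Our results rest on the following three properties:
\begin{description}
    \item[Analyticity] The functions $G_i$ and $G_i^T$ belong to the Hardy space $H^2$ of the unit disk.
    This is the assumption of refs.~\cite{BGL,CLN,BGS,BJ,BGJvD19,BGJvD25}: the $B_c$ states are narrow, and cuts
    below $t_+$ are neglected. Refs.~\cite{GG,Gubernari} instead include these cuts, using an estimate of the
    form factors on them. The $1^+$ states then lie on a cut, and we do not address that setting.

    \item[Unitarity] The two dispersion relations yield the standard bounds
    \begin{equation}
    \label{eq:U}
        \sum_i\|G_i\|^2\leq 1\,, \qquad \sum_i\|G_i^T\|^2\leq 1\,.
    \end{equation}

    \item[Factorization] Define the decay constants through
    $\langle 0|J^\mu|n\rangle=M_nf_n\,\epsilon^\mu$ and $\langle 0|J_T^\mu|n\rangle=M_n^2f_n^T\epsilon^\mu$.
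    The residue at a one-particle pole is the product of this matrix element and the on-shell amplitude that
    couples the state $n$ to the meson pair \cite{Weinberg}. The latter does not depend on the current, so that
    \begin{equation}
        \operatorname*{Res}_{t=M_n^2}F_i=M_nf_n\,g_{ni}\,, \qquad
        \operatorname*{Res}_{t=M_n^2}F_i^T=M_n^2f_n^T\,g_{ni}\,,
    \end{equation}
    with unknown couplings $g_{ni}$. Since $P$ has a simple zero at $z_n$, eq.~\eqref{eq:G} gives
    \begin{equation}
    \label{eq:F}
        \vv{G}_i(z_n)\ \propto\ \vv{u}_n\equiv\big(f_n,\ c_nf_n^T\big)\,, \qquad
        c_n=\sqrt{\frac{\chi}{\chi_T}}\,\frac{M_n}{\sigma(M_n^2)}\,.
    \end{equation}
    The meson pair enters $\vv{u}_n$ only through the known number $c_n$. A single ratio $f_n^T/f_n$ per pole thus
    governs all amplitudes, for light and strange spectators alike. No flavour or heavy-quark
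    symmetry is involved.\footnote{%
        If $F_i^T$ has a kinematic zero at $t=0$, as $F_L^T$ does, it is customary to divide $G_i^T$ by the
        corresponding Blaschke factor. This preserves the norm and rescales $c_n$ by a known number.
        Eq.~\eqref{eq:optimal} holds in either convention. Elsewhere we use eq.~\eqref{eq:G} as it stands.
    }
\end{description}

The four $1^+$ states form a $1P$ and a $2P$ doublet, which we label $j=1,2$. A prime marks the heavier
member of each doublet. We use the standard masses \cite{BGS,FNAL}
\begin{equation}
\label{eq:masses}
    (M_1,M_1')=(6.739,\,6.750)\GeV\,, \qquad (M_2,M_2')=(7.145,\,7.150)\GeV\,,
\end{equation}
and denote by $\alpha_j\in[0,\pi/2]$ the angle between the lines spanned by $\vv{u}_j$ and $\vv{u}_j'$.
Our inequalities are derived for general masses and angles. To evaluate them we distinguish three scenarios:
\begin{description}
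    \item[A] Nothing is assumed about the decay constants.
    \item[B] We take $\sin\alpha_j\geq 1/2$. At leading order in nonrelativistic QCD (NRQCD) this holds for
    \emph{every} value of the ${}^1P_1$--${}^3P_1$ mixing angles, see appendix~\ref{app:doublets}.
    This is our nominal scenario.
    \item[C] We take $\sin\alpha_j\geq 1/4$, to leave room for large corrections to that estimate.
    Numerically this is nearly the same as scenario B with both mass splittings doubled. It therefore also
    illustrates the $1P$ splitting of $22\MeV$ found in ref.~\cite{Davies}.
\end{description}

\section{Results}
\label{sec:results}

A fit provides the coefficients $\vv{a}_{i,k}$ up to some order $N$, either as free parameters or as functions of the
HQE parameters. The standard procedure is to require
\begin{equation}
\label{eq:standard}
    S\equiv\sum_i\sum_{k=0}^N a_{i,k}^2\leq 1\,, \qquad S_T\equiv\sum_i\sum_{k=0}^N \big(a^T_{i,k}\big)^2\leq 1\,.
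\end{equation}
This allows the omitted terms to vanish. In general they cannot vanish, since the truncated series
violates eq.~\eqref{eq:F}. All results below quantify this observation, and are proved in
appendix~\ref{app:proofs}.\\

\textbf{The optimal bound} For each amplitude let $\vv{v}_n$ be a unit vector orthogonal to $\vv{u}_n$.
For $0<x<1$ let $X=\operatorname{diag}(x,1-x)$, and define a vector $r_i$ and a matrix $K_i$ in the space of poles,
\begin{equation}
    (r_i)_n=\sum_{k=0}^N \vv{v}_n\cdot\vv{a}_{i,k}\;z_n^{k-N-1}\,, \qquad
    (K_i)_{nm}=\frac{\vv{v}_n\cdot X^{-1}\vv{v}_m}{1-z_nz_m}\,.
\end{equation}
\emph{For given ratios $f_n^T/f_n$, the coefficients up to order $N$ can be completed to $H^2$ functions that obey
eqs.~\eqref{eq:U} and \eqref{eq:F} if and only if}
\begin{equation}
\label{eq:optimal}
    x\,S+(1-x)\,S_T+\sum_i r_i\cdot K_i^{-1}r_i\ \leq\ 1 \qquad \text{for all } 0<x<1\,.
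\end{equation}
The last term is new, and it is non-negative. Dropping it and taking $x\to1$ or $x\to0$ returns
eq.~\eqref{eq:standard}. The result applies to both $J^P=1^+$ and $1^-$.

In scenario A, eq.~\eqref{eq:optimal} must hold for some choice of the ratios. This is still strictly stronger than
eq.~\eqref{eq:standard}, because the same choice has to serve all amplitudes. To see this, consider the determinant
$\Delta=G_\perp G_L^T-G_LG_\perp^T$ of the amplitudes in eq.~\eqref{eq:example}. For any decay constants,
\begin{equation}
\label{eq:det}
    \frac{\Delta(z)}{P(z)}=\sum_{k=0}^\infty d_k\,z^k \qquad\text{with}\qquad |d_k|\leq 1\,.
\end{equation}
The standard bounds give this statement only for $\Delta$ itself. As an example, take
$G_L=G_\perp^T=z/2$ and $G_\perp=G_L^T=0$ through order $z$ in $\bar{B}\to D^*$. These coefficients use only a quarter of either
standard bound. They are nevertheless excluded, since $|d_2|=1/(4P(0))>3$.\\

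\textbf{Removing two Blaschke factors} Two nearby poles need two Blaschke factors only because their residues
may be large and opposite, so that they imitate a double pole. If $\vv{u}_j$ and $\vv{u}_j'$ are not parallel, this
cancellation cannot occur for both currents. Large residues that cancel in $F_i$ then violate the bound
on $F_i^T$, whatever the tensor form factor is in the semileptonic region.

To state this precisely, we divide out the Blaschke factors of the two heavier states,
\begin{equation}
\label{eq:tilde}
    Q(z)=\prod_{j=1,2}\frac{z-z_j'}{1-z_j'z}\,, \qquad
    \tilde{G}_i=\frac{G_i}{Q}=\sum_{k}\tilde{a}_{i,k}\,z^k\,,
\end{equation}
where the series is the Taylor expansion at $z=0$. The $\tilde{a}_{i,k}$ are thus the BGL coefficients that one obtains
by keeping one pole per doublet. With $\kappa_j^{(\prime)}=\kappa(M_j^{(\prime)2})$, we define for each meson pair
\begin{equation}
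\label{eq:defs}
    s_{jl}=\frac{|\kappa_j-\kappa_l'|}{2\sqrt{\kappa_j\kappa_l'}}\,, \qquad
    \eps_j=\frac{s_{jj}}{\sin\alpha_j}\,, \qquad
    p_1=\frac{\eps_1\,(1+\eps_2/s_{12})}{1-\eps_1\eps_2/(s_{12}s_{21})}\,, \qquad
    p_2=\frac{\eps_2\,(1+\eps_1/s_{21})}{1-\eps_1\eps_2/(s_{12}s_{21})}\,,
\end{equation}
and
\begin{equation}
\label{eq:CN}
    C_N=1+\sqrt{2}\,\sum_{j=1,2}p_j\,\sqrt{|z_j'|^{-2N-2}-1}\,.
\end{equation}
\emph{For any set of $1^+$ amplitudes with $\eps_1\eps_2<s_{12}s_{21}$, and for every $N$, eqs.~\eqref{eq:U} and \eqref{eq:F} imply}
\begin{equation}
\label{eq:main}
    \boxed{\ \sum_i\sum_{k=0}^N \tilde{a}_{i,k}^2\ \leq\ \max C_N^2\ }
\end{equation}
\emph{where the maximum is taken over the meson pairs in the set.}

The tensor form factors do not appear in this inequality. Since $C_N$ grows with $\eps_j$, a lower limit on
$\sin\alpha_j$ suffices to evaluate it. The difference $C_N-1$ is of first order in the mass splittings.
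For given angles no constant smaller than one is possible. Indeed, if the lighter states have $f_j^T=0$, then $G_i^T=0$ and
$G_i=Q\tilde{G}_i$ satisfy all conditions for any $\tilde{G}_i\in H^2$ with $\sum_i\|\tilde{G}_i\|^2\leq1$.
The standard bound remains valid and should be imposed as well, because $C_N$ increases with $N$.\\

\begin{table}[t]
    \renewcommand{\arraystretch}{1.25}
    \setlength{\tabcolsep}{9pt}
    \begin{tabular}{l c ccc cc}
        \hline\hline
        & & \multicolumn{3}{c}{scenario B} & \multicolumn{2}{c}{scenario C} \\
        transition & $Q(0)$ & $C_2$ & $C_3$ & gain & $C_2$ & gain \\
        \hline
        $\bar{B}^*\to D$       & $0.336$ & $1.37$ & $1.71$ & $2.2$ & $1.78$ & $1.7$ \\
        $\bar{B}\to D^*$       & $0.260$ & $1.31$ & $1.68$ & $2.9$ & $1.64$ & $2.3$ \\
        $\bar{B}^*\to D^*$     & $0.234$ & $1.31$ & $1.72$ & $3.3$ & $1.65$ & $2.6$ \\
        \hline
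        $\bar{B}_s^*\to D_s$   & $0.208$ & $1.32$ & $1.79$ & $3.6$ & $1.67$ & $2.9$ \\
        $\bar{B}_s\to D_s^*$   & $0.179$ & $1.32$ & $1.83$ & $4.2$ & $1.66$ & $3.3$ \\
        $\bar{B}_s^*\to D_s^*$ & $0.165$ & $1.33$ & $1.90$ & $4.6$ & $1.69$ & $3.6$ \\
        \hline\hline
    \end{tabular}
    \caption{%
        Constants in the new $1^+$ bound. At fixed $a_0$ and $a_1$, the standard bound confines $a_2$ to an
        interval of half-width at most $1$, and eq.~\eqref{eq:main} to one of half-width at most $C_2\,Q(0)$.
        The gain is the ratio of these two numbers.
    }
    \label{tab:gain}
\end{table}

\textbf{Effects on the strong unitarity bound} The constants for the six meson pairs are listed in
table~\ref{tab:gain}. The condition on $\eps_1\eps_2$ is met by more than two orders of magnitude in scenarios B and C.
Summing over all fourteen $1^+$ amplitudes with $q=u,d$ and $q=s$, we obtain
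\begin{equation}
\label{eq:strong}
    \sum_i\sum_{k=0}^2\tilde{a}_{i,k}^2\leq 1.87 \quad\text{(scenario B)}\,, \qquad\qquad
    \sum_i\sum_{k=0}^2\tilde{a}_{i,k}^2\leq 3.17 \quad\text{(scenario C)}\,.
\end{equation}
The increase of the right-hand side is small compared to that of the left-hand side, where $a_{i,2}^2$ now carries the
weight $1/Q(0)^2$. This weight ranges from $9$ to $37$. It is largest for the strange spectator, whose higher
thresholds move the poles closer to $z=0$.\\

\textbf{BGL coefficients} For the form factors $A_1$ and $A_{12}$, which dominate the $\bar{B}_q\to D_q^*\ell^-\bar\nu$
rate, eq.~\eqref{eq:main} can be used without the HQE. Expanding $1/Q$, we find for either form factor in scenario B
\begin{equation}
\label{eq:a2}
\begin{aligned}
    \bar{B}\to D^*:&     & |a_2-2.97\,a_1+8.38\,a_0| &\leq 0.34\,, \\
    \bar{B}_s\to D_s^*:& & |a_2-3.94\,a_1+13.5\,a_0| &\leq 0.24\,.
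\end{aligned}
\end{equation}
Here the $a_k$ are the usual coefficients, defined with all four poles. In scenario C the right-hand sides become
$0.43$ and $0.30$. Since $a_0$ and $a_1$ are at the percent level, the standard bound is effectively $|a_2|\leq1$.

This constraint matters at the present precision. We compare it with the third-order Bayesian fits of ref.~\cite{BJ} for
$F_\perp$ in $\bar{B}\to D^*$, which is called $f$ there. We adopt the normalization of that reference, where
$n_q=2.6$ approximates the strange contribution, for both currents. At the central values of $a_0$ and $a_1$ we find
\begin{equation}
\begin{array}{l|ccc|c}
    \text{fit of ref.~\cite{BJ}} & a_0 & a_1 & a_2 & a_2\ \text{from eq.~\eqref{eq:a2}} \\
    \hline
    \text{lattice}                & \ 0.01221(11)\ & \ 0.0133(64)\ & \ -0.14(23)\ & [-0.40,\,+0.28] \\
    \text{lattice and experiment}\ & \ 0.01226(11)\ & \ 0.0161(61)\ & \ -0.47(16)\ & [-0.40,\,+0.29]
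\end{array}
\end{equation}
The uncertainty of $a_1$ shifts these intervals by $\pm0.02$. The entire allowed interval corresponds to
$\pm1.5$ standard deviations of the combination of three lattice calculations. The second fit remains compatible with our
bound, but its central value lies outside the interval. This is still so if the strange contribution is
dropped, which moves the lower limit to $-0.44$. In scenario C the central value lies just inside.\\

\textbf{Truncation errors} If $G_i$ is truncated after order $N$, the standard bound limits the error on $F_i$ at
$0\leq z<1$ to
\begin{equation}
    E_N(z)=\frac{z^{N+1}}{|P(z)\phi_i(z)|\sqrt{1-z^2}}\,.
\end{equation}
If $\tilde{G}_i$ is truncated instead, with the same number of parameters, the error obeys
\begin{equation}
\label{eq:trunc}
    |\delta F_i(z)|\leq C_{N+1}\,Q(z)\,E_N(z)\,.
\end{equation}
At $q^2=0$ one has $Q=0.304$ for $\bar{B}\to D^*$ and $Q=0.217$ for $\bar{B}_s\to D_s^*$. In scenario B the prefactor of
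$E_N$ is then $0.40$ and $0.29$ for a linear parametrization, and $0.51$ and $0.40$ for a quadratic one.
Relative to the lattice result in ref.~\cite{BJ}, the maximal truncation error of a quadratic parametrization of
$A_{12}$ at $q^2=0$ decreases from $10\%$ to $5\%$.\\

\textbf{Impact on the HQE} To compare different channels, we use the leading power of the HQE with separate
Isgur-Wise (IW) functions $\xi$ and $\xi^{(s)}$. At fixed slopes, each bound confines a common shift of $\xi''(1)$ and
$\xi^{(s)\prime\prime}(1)$ to an interval. The maximal half-widths, computed in appendix~\ref{app:HQL}, are
\begin{equation}
\label{eq:HQL}
    1.27\quad(1^+,\ \text{standard})\,, \qquad
    0.42\quad(1^+,\ \text{scenario B})\,, \qquad
    0.32\quad(0^+)\,.
\end{equation}
The $1^+$ bound thus gains a factor of three. It comes close to the scalar bound, which ref.~\cite{BGJvD19} found
to be essential, although it does not supersede it at this order. Beyond leading power the two channels
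involve different combinations of IW functions. Moreover, the scalar bound reaches $A_1$ and $A_{12}$ only through the
truncated HQE, whereas the new bound constrains them directly.

\section{Summary and outlook}
\label{sec:summary}

We have combined the unitarity bounds for the (axial-)vector and tensor $b\to c$ currents with the factorization of
their common pole residues. The resulting criterion, eq.~\eqref{eq:optimal}, is necessary and sufficient for these
conditions. It relates light and strange spectators without $SU(3)_F$ symmetry, and is strictly stronger than the bounds
of refs.~\cite{BGJvD19,BGJvD25} under the same analyticity assumptions.\\

For $J^P=1^+$ we have shown that the tensor bound constrains the SM form factors even if the tensor form factors are
unknown. Two of the four Blaschke factors can be dropped, at the cost of replacing the unit radius of the bound by $C_N$.
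In our nominal scenario this narrows the range of the second-order coefficients by a factor $2.9$ for $\bar{B}\to D^*$ and $4.2$ for
$\bar{B}_s\to D_s^*$. An existing fit can adopt the bound with a shorter list of poles and one new constant.
The effect on $|V_{cb}|$ and $R(D_q^{(*)})$ requires such a fit and remains to be determined. The $0^\pm$ bounds are unchanged.\\

Our inequalities follow rigorously from the three properties in section~\ref{sec:notation}. The size of the gain depends
in addition on the doublet splittings, which have not been measured, and on the angles $\alpha_j$, which we have only
estimated. Both are properties of two-point functions and are accessible to lattice QCD. With the ratios $f_n^T/f_n$ of
the $1^-$ states, eq.~\eqref{eq:optimal} could be exploited fully in the vector channel as well.
The same poles appear in $\Lambda_b\to\Lambda_c$ and $\bar{B}_c\to J/\psi$ transitions, which are natural further applications.

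\appendix

\section{Derivation of the Bounds}
\label{app:proofs}

We use two standard facts \cite{Duren}. First, for $g\in H^2$ and real $|y|<1$, the value $g(y)$ is the scalar product of $g$
with $1/(1-yz)$, so that $\sqrt{1-y^2}\,|g(y)|\leq\|g\|$. Second, a function in $H^p$ can be divided by the Blaschke factors of
its zeros without leaving $H^p$ or changing its norm. The minimization below is the usual one for
directional interpolation conditions, see \emph{e.g.}\ ref.~\cite{BGR} for the general theory.\\

\textbf{Proof of eq.~\eqref{eq:optimal}} Write $\vv{G}_i=\sum_{k\leq N}\vv{a}_{i,k}z^k+z^{N+1}\vv{g}_i$, with
$\vv{g}_i=(g_i,g_i^T)$ in $H^2$. The two sums in eq.~\eqref{eq:U} become
\begin{equation}
    U=S+\sum_i\|g_i\|^2\,, \qquad U_T=S_T+\sum_i\|g_i^T\|^2\,,
\end{equation}
and eq.~\eqref{eq:F} is equivalent to
\begin{equation}
\label{eq:interp}
    \vv{v}_n\cdot\vv{g}_i(z_n)=-(r_i)_n\,.
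\end{equation}
Equip the pairs $\vv{g}$ with the squared norm $x\|g\|^2+(1-x)\|g^T\|^2$. The left-hand side of eq.~\eqref{eq:interp} is then
the scalar product of $\vv{g}_i$ with $\vv{k}_n=X^{-1}\vv{v}_n/(1-z_nz)$. The $\vv{k}_n$ are linearly independent, since the
$z_n$ are distinct. Their Gram matrix is $K_i$, which is therefore positive definite. The solution of
least norm lies in their span and equals $-\sum_n(K_i^{-1}r_i)_n\vv{k}_n$. Its squared norm is $r_i\cdot K_i^{-1}r_i$.
The left-hand side of eq.~\eqref{eq:optimal} is hence
\begin{equation}
    m(x)=\min\,\big[xU+(1-x)U_T\big]\,,
\end{equation}
where the minimum is taken over all solutions of eq.~\eqref{eq:interp}. This proves necessity.

For sufficiency, let $\mathcal{C}$ be the set of points $(y,y_T)$ for which some solution of eq.~\eqref{eq:interp} has
$U\leq y$ and $U_T\leq y_T$. This set is non-empty. It is convex, because the constraints are affine and $U$, $U_T$ are convex.
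Projecting $g_i$ and $g_i^T$ onto the span of the functions $1/(1-z_nz)$ preserves their values at the $z_n$ and does not
increase their norms. The problem is thus finite-dimensional, and $\mathcal{C}$ is closed.
If $(1,1)\notin\mathcal{C}$, a line separates this point strictly from $\mathcal{C}$. Its normal has non-negative components,
since $\mathcal{C}$ is stable under increasing either coordinate. There are thus $x_0\in[0,1]$ and $\delta>0$ with
$x_0y+(1-x_0)y_T\geq1+\delta$ on $\mathcal{C}$. For $0<x_0<1$ this contradicts eq.~\eqref{eq:optimal}.
For $x_0=0$ it gives $m(x)\geq(1-x)(1+\delta)$, which exceeds one for small $x$. The case $x_0=1$ is analogous.\\

\textbf{Proof of eq.~\eqref{eq:det}} The two amplitudes belong to the same meson pair, so they share $z_n$ and $\vv{u}_n$.
By eq.~\eqref{eq:F}, $\vv{G}_\perp(z_n)$ and $\vv{G}_L(z_n)$ are parallel, and $\Delta(z_n)=0$ for all $n$.
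As a sum of products of $H^2$ functions, $\Delta$ lies in $H^1$, and so does $\Delta/P$. On the unit circle
$|P|=1$ and
\begin{equation}
    |\Delta|^2\leq\big(|G_\perp|^2+|G_L|^2\big)\big(|G_\perp^T|^2+|G_L^T|^2\big)\,.
\end{equation}
The Cauchy-Schwarz inequality and eq.~\eqref{eq:U} then give
$|d_k|\leq\frac{1}{2\pi}\int_0^{2\pi}d\theta\,|\Delta(e^{i\theta})|\leq1$.\\

\textbf{Proof of eq.~\eqref{eq:main}} We first consider one amplitude, drop its index, and set
$H=(\|G\|^2+\|G^T\|^2)^{1/2}$. The function $\vv{G}/Q$ has at most simple poles at $z_1'$ and $z_2'$. We separate them,
\begin{equation}
\label{eq:split}
    \frac{\vv{G}(z)}{Q(z)}=\vv{h}(z)+\sum_{j=1,2}\vv{b}_j\,e_j(z)\,, \qquad
    e_j(z)=\frac{\sqrt{1-z_j'^2}}{z-z_j'}\,,
\end{equation}
with constant vectors $\vv{b}_j=(b_j,b_j^T)$ and $\vv{h}=(h,h^T)$ in $H^2$. On the unit circle $|Q|=1$, and the $e_j$ contain only
negative powers of $z$. They are therefore orthogonal to $H^2$, which implies
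\begin{equation}
\label{eq:hnorm}
    \|h\|\leq\|G\|\,, \qquad \|h^T\|\leq\|G^T\|\,, \qquad \sqrt{1-z_j^2}\;|\vv{h}(z_j)|\leq H\,.
\end{equation}

We now use eq.~\eqref{eq:F} at both members of a doublet. At the heavier one, $\vv{b}_j$ is a multiple of $\vv{G}(z_j')$ and
hence of $\vv{u}_j'$. With the unit vector $\vv{v}_j\perp\vv{u}_j$ this gives
\begin{equation}
\label{eq:heavy}
    |\vv{v}_j\cdot\vv{b}_j|=|\vv{b}_j|\sin\alpha_j\,.
\end{equation}
At the lighter one $\vv{v}_j\cdot\vv{G}(z_j)=0$ and $Q(z_j)\neq0$. For $l\neq j$, eq.~\eqref{eq:split} therefore yields
\begin{equation}
\label{eq:light}
    (\vv{v}_j\cdot\vv{b}_j)\,e_j(z_j)=-\vv{v}_j\cdot\vv{h}(z_j)-(\vv{v}_j\cdot\vv{b}_l)\,e_l(z_j)\,.
\end{equation}
From the definition of $z$ one has
\begin{equation}
    z_j-z_l'=\frac{2\kappa_0(\kappa_j-\kappa_l')}{(\kappa_j+\kappa_0)(\kappa_l'+\kappa_0)}\,, \qquad
    1-z^2=\frac{4\kappa\kappa_0}{(\kappa+\kappa_0)^2}\,,
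\end{equation}
so that $\sqrt{1-z_j^2}\,|e_l(z_j)|=1/s_{jl}$ for all $j$ and $l$. We multiply eq.~\eqref{eq:light} by $\sqrt{1-z_j^2}$ and insert
eqs.~\eqref{eq:hnorm} and \eqref{eq:heavy}. The result is
\begin{equation}
    |\vv{b}_1|\leq\eps_1\left(H+\frac{|\vv{b}_2|}{s_{12}}\right)\,, \qquad
    |\vv{b}_2|\leq\eps_2\left(H+\frac{|\vv{b}_1|}{s_{21}}\right)\,.
\end{equation}
Substituting each inequality into the other and using $\eps_1\eps_2<s_{12}s_{21}$, we obtain
\begin{equation}
\label{eq:b}
    |\vv{b}_j|\leq p_j\,H\,.
\end{equation}
In scenario B the $p_j$ for $\bar{B}\to D^*$ are $0.010$ and $0.018$, so the remaining pole terms are small.

The $k$-th Taylor coefficient of $e_j$ has modulus $\sqrt{1-z_j'^2}/|z_j'|^{k+1}$. The squares of these numbers for $k\leq N$
sum to $|z_j'|^{-2N-2}-1$. The triangle inequality, applied to the first component of eq.~\eqref{eq:split}, now gives
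\begin{equation}
    \Big(\sum_{k=0}^N\tilde{a}_{i,k}^2\Big)^{1/2}\leq\|G_i\|+\frac{C_N-1}{\sqrt{2}}\,H_i\,,
\end{equation}
where we have restored the index $i$. By eq.~\eqref{eq:U}, $\sum_i\|G_i\|^2\leq1$ and $\sum_iH_i^2\leq2$.
Replacing $C_N$ by its maximum and using the triangle inequality for the sum over $i$ proves eq.~\eqref{eq:main}.\\

\textbf{Proof of eq.~\eqref{eq:trunc}} Let $h_k$ denote the Taylor coefficients of $h$. By eq.~\eqref{eq:split},
\begin{equation}
    \tilde{G}(z)-\sum_{k=0}^N\tilde{a}_kz^k=\sum_{k>N}h_kz^k+\sum_{j=1,2}b_j\,\Big(\frac{z}{z_j'}\Big)^{N+1}e_j(z)\,.
\end{equation}
The modulus of the first term is at most $z^{N+1}/\sqrt{1-z^2}$. For $z\geq0>z_j'$ we have
\begin{equation}
    \frac{|e_j(z)|}{|z_j'|^{N+1}}\leq\frac{\sqrt{1-z_j'^2}}{|z_j'|^{N+2}}\leq\sqrt{|z_j'|^{-2N-4}-1}\,.
\end{equation}
With eq.~\eqref{eq:b} and $H\leq\sqrt{2}$, the modulus of the second term is at most $(C_{N+1}-1)\,z^{N+1}$.
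The claim follows from $F=Q\tilde{G}/(P\phi)$.

\section{Axial-Vector $\boldsymbol{B_c}$ Doublets: Inputs and Results}
\label{app:doublets}

\begin{table}[t]
    \renewcommand{\arraystretch}{1.25}
    \setlength{\tabcolsep}{8pt}
    \begin{tabular}{l c cc cc cc}
        \hline\hline
        transition & masses [GeV] & $-z_1'$ & $-z_2'$ & $10^3s_{11}$ & $10^3s_{22}$ & $s_{12}$ & $s_{21}$ \\
        \hline
        $\bar{B}^*\to D$       & $5.325,\ 1.870$ & $0.434$ & $0.774$ & $5.91$ & $26.3$ & $0.603$ & $0.566$ \\
        $\bar{B}\to D^*$       & $5.280,\ 2.010$ & $0.406$ & $0.642$ & $4.85$ & $8.69$ & $0.342$ & $0.327$ \\
        $\bar{B}^*\to D^*$     & $5.325,\ 2.010$ & $0.390$ & $0.600$ & $4.46$ & $6.58$ & $0.289$ & $0.278$ \\
        \hline
        $\bar{B}_s^*\to D_s$   & $5.415,\ 1.968$ & $0.372$ & $0.560$ & $4.11$ & $5.22$ & $0.250$ & $0.240$ \\
        $\bar{B}_s\to D_s^*$   & $5.367,\ 2.112$ & $0.353$ & $0.509$ & $3.55$ & $3.69$ & $0.197$ & $0.189$ \\
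        $\bar{B}_s^*\to D_s^*$ & $5.415,\ 2.112$ & $0.340$ & $0.484$ & $3.32$ & $3.21$ & $0.178$ & $0.172$ \\
        \hline\hline
    \end{tabular}
    \caption{Meson masses and the kinematic quantities that enter eqs.~\eqref{eq:defs} and \eqref{eq:CN}.}
    \label{tab:inputs}
\end{table}

Table~\ref{tab:inputs} lists the quantities needed to reproduce table~\ref{tab:gain}. For the $1^+$ susceptibilities we use the
lattice results $\chi=4.06\cdot10^{-4}\GeV^{-2}$ and $\chi_T=2.49\cdot10^{-4}\GeV^{-2}$ \cite{Harrison}.
They give $0.79\leq c_n\leq1.15$ for all poles and meson pairs. The angles $\alpha_j$ do not depend on the renormalization
scale of the tensor current, which cancels in $f_n^T/\sqrt{\chi_T}$.

We estimate the angles at leading order in $\alpha_s$ and in the quark velocity. The NRQCD description of $P$-wave
decay constants is standard \cite{BBL,XY}, and we repeat only the step that we need. In the rest frame of a bound state of
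mass $M$, let the $b$ quark have momentum $\vv{p}$ and Pauli spinor $\zeta_b$, and the $\bar{c}$ quark momentum $-\vv{p}$ and
spinor $\zeta_c$. In the Dirac representation the spatial components of the two currents are
$c^\dagger\operatorname{diag}(\sigma^k,\sigma^k)\,b$ and $iM\,c^\dagger\operatorname{diag}(-\sigma^k,\sigma^k)\,b$, where $\sigma^k$ are the Pauli matrices.
With $u_b=(\zeta_b,\ \vv{\sigma}\cdot\vv{p}\,\zeta_b/2m_b)$ and $v_c=(-\vv{\sigma}\cdot\vv{p}\,\zeta_c/2m_c,\ \zeta_c)$ they reduce to
\begin{equation}
    \vv{J}\to\frac{1}{2m_r}\,\zeta_c^\dagger\big[-d\,\vv{p}+i\,\vv{p}\times\vv{\sigma}\big]\zeta_b\,, \qquad
    \frac{\vv{J}_T}{iM}\to\frac{1}{2m_r}\,\zeta_c^\dagger\big[\vv{p}-d\,i\,\vv{p}\times\vv{\sigma}\big]\zeta_b\,, \qquad
    d=\frac{m_b-m_c}{m_b+m_c}\,,
\end{equation}
with the reduced mass $m_r$. The structure $\vv{p}$ annihilates the ${}^1P_1$ state, and $\vv{p}\times\vv{\sigma}$ the ${}^3P_1$ state.
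At this order both states have the same mass and radial wave function. Their matrix elements are in the ratio $1:\sqrt{2}$,
because $\operatorname{Tr}(\vv{p}\times\vv{\sigma})^2=2\operatorname{Tr}\vv{p}^2$. The physical states follow from an orthogonal
mixing matrix $O$. Up to phase conventions and an overall factor, $\vv{u}_j$ and $\vv{u}_j'$ are thus the columns of
\begin{equation}
    \mathcal{U}=\begin{pmatrix} d & \sqrt{2} \\ c_j & \sqrt{2}\,d\,c_j \end{pmatrix}O\,.
\end{equation}
Neither $|\det\mathcal{U}|$ nor $|\vv{u}_j|^2+|\vv{u}_j'|^2$ depends on $O$. For every mixing angle we therefore have
\begin{equation}
\label{eq:angle}
    \sin\alpha_j=\frac{|\det\mathcal{U}|}{|\vv{u}_j|\,|\vv{u}_j'|}
    \geq\frac{2\,|\det\mathcal{U}|}{|\vv{u}_j|^2+|\vv{u}_j'|^2}
    =\frac{2\sqrt{2}\,c_j\,(1-d^2)}{2+d^2+c_j^2\,(1+2d^2)}\,.
\end{equation}
For $m_b=4.8\GeV$ and $m_c=1.5\GeV$ the right-hand side lies between $0.50$ and $0.55$, which defines scenario B.
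We add three remarks on this estimate:
\begin{itemize}
    \item With the $\overline{\text{MS}}$ ratio $m_c/m_b=0.22$, the lower limit becomes $0.37$. This is covered by scenario C.
    \item Eq.~\eqref{eq:angle} describes the least favourable mixing. For states with definite total angular momentum of the
    charm quark, one of which decouples for $d\to1$, the two directions are $(2+d,\ c_j(1+2d))$ and $(-1,\ c_j)$.
    In this case $\sin\alpha_j>0.9$.
    \item We have not computed radiative or relativistic corrections. Scenarios B and C are therefore assumptions on
    the decay constants, supported by eq.~\eqref{eq:angle} but not proved in full QCD.
\end{itemize}

\section{Heavy-Quark Limit: Inputs and Results}
\label{app:HQL}

At leading power the amplitudes in eq.~\eqref{eq:example} are $F_\perp=(t_+-t)\,\xi/\kappa_0$ and $F_L=\sqrt{t_-}\,F_\perp$.
For degenerate spin partners, the sum over all meson pairs is four times the $\bar{B}_q\to D_q^*$ contribution for $J^P=1^+$,
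and four times the $\bar{B}_q\to D_q$ contribution for $J^P=0^+$ \cite{BGL,CLN}. Each spectator thus contributes
\begin{equation}
    \operatorname{Im}\Pi_{1^+}\supset\frac{n_q\sqrt{\lambda}\,(t-t_+)^2\,(2t+t_-)}{12\pi\,t^2\kappa_0^2}\,|\xi|^2\,, \qquad
    \operatorname{Im}\Pi_{0^+}\supset\frac{n_q\sqrt{\lambda}\,(t-t_+)^2\,t_-}{4\pi\,t^2\kappa_0^2}\,|\xi|^2\,,
\end{equation}
where the terms $2t$ and $t_-$ belong to different helicities. The scalar dispersion integral has the weight $1/t^2$.
The squared outer functions at $z=0$ follow from the replacements $t-t_+\to\kappa_0^2$, $t-t_-\to4\kappa_0^2$,
$|dt/dz|\to4\kappa_0^2$ and $t\to\sigma_0^2$, with $\sigma_0=\sqrt{t_+}+\kappa_0$. Using $\xi(1)=1$, the sums
$\Sigma=\sum_ia_{i,0}^2$ are
\begin{equation}
    \Sigma_{1^+}=\sum_q\frac{2n_q\,\kappa_0^6\,(2\sigma_0^2+t_-)}{3\pi\chi\,\sigma_0^{10}}\,P(0)^2\,, \qquad
    \Sigma_{0^+}=\sum_q\frac{2n_q\,\kappa_0^6\,t_-}{\pi\chi_{0^+}\sigma_0^{8}}\,P_{0^+}(0)^2\,.
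\end{equation}
The sum $\tilde\Sigma_{1^+}$ for the new bound follows from $P\to P/Q$.

We use the spin-averaged masses $(5.313,\,1.973)\GeV$ for $q=u,d$ and $(5.403,\,2.076)\GeV$ for $q=s$. For the scalar channel we
take poles at $6.704\GeV$ and $7.122\GeV$ \cite{BGS}, and $\chi_{0^+}=6.09\cdot10^{-3}$ \cite{Harrison}.
Listing the light and the strange contribution in this order, we obtain
\begin{equation}
    \Sigma_{1^+}=(0.55+0.06)\cdot10^{-3}\,, \qquad
    \tilde\Sigma_{1^+}=(8.09+1.82)\cdot10^{-3}\,, \qquad
    \Sigma_{0^+}=(7.65+1.77)\cdot10^{-3}\,.
\end{equation}
The recoil variable obeys $w-1=8z/(1-z)^2$. A shift $\delta$ of the second derivatives of the IW functions therefore
changes each $a_{i,2}$ by $32\,\delta\,a_{i,0}$ and leaves the lower coefficients unchanged. A bound of radius $C$ confines
$\delta$ to an interval of half-width at most $C/(32\sqrt{\Sigma})$. For the standard bounds $C=1$, while eq.~\eqref{eq:CN} gives
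$C_2\leq1.33$ for these masses in scenario B. This yields eq.~\eqref{eq:HQL}.

\end{document}
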